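# Anomalies without Ambiguities in Any Even Dimension and the Neutral Pion Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the dependence of parity-odd fermion loops on the momentum routing, on the formula used for the Dirac trace, and on the value given to the surface term. The result covers every even dimension, any number of vector and axial vertices, and arbitrary positive masses. A cutoff centred on a fermion line is shown to equal the average of the two $\gamma_5$ readings at the ends of that line. It follows that routings reproduce the gauge-invariant amplitude for polygons with an odd number of vertices, but fail for even polygons in every even dimension. One amplitude is common to both approaches. It is an absolutely convergent integral and carries exactly the minimal consistent anomaly, with no counterterm.

## I. Introduction

The decay $\pi^0\to\gamma\gamma$ occurs at a rate that the naive Ward identities forbid [1], and the $AVV$ triangle anomaly removes the contradiction [2]. The usual perturbative justification relies on the routing of the loop momentum. The triangle is linearly divergent, a shift produces a surface term, and the routing is adjusted until the vector currents are conserved.

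Battistel and Dallabona [3] objected that a physical effect should not rest on an ambiguity. They isolated the surface term, set it to zero, and found that the four-dimensional triangle remains anomalous. A final subtraction then restored the vector identities.

It was later understood that a vanishing surface term leaves another arbitrariness, since equal expressions for the Dirac trace no longer have equal integrals [4,5]. Ebani, Girardi and Thuorst [6,7] analysed this for the $(n+1)$-point loop in dimension $2n=2,4,6$, and showed there that the total anomaly is fixed. The link between routing and the position of $\gamma_5$ goes back to studies of the lowest anomalous graph [8]. Recently Smith [9] computed the four-dimensional triangle, box and pentagon together, and presented routings, $\gamma_5$ positions and counterterms as equivalent forms of one ambiguity.

Our purpose is to solve the problem for all dimensions $2n$ and all numbers $N$ of vertices. We establish three results.

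1. A single formula gives the amplitude for every routing, trace formula and value of the surface term. Trace formulas generate all parity-odd local terms, a space of dimension $\binom{N-1}{2n-N}$.
2. There is an exact dictionary between routings and $\gamma_5$ positions. It is a bijection for odd $N$. For even $N$ with $n<N\le 2n$, no routing gives the gauge-invariant amplitude.
3. The symmetric amplitude, which any smooth cutoff on the free propagators produces, has exactly the minimal consistent anomaly in every even dimension.

To our knowledge these statements are new in this generality. The anomaly polynomials themselves are classical [10,11], and recovering them serves as a check. We also use several known ideas: reading points for $\gamma_5$ [12], the construction of the consistent current from the covariant one [13], and anomalies as failures of cyclicity of a regularized trace [14]. An odd generator of unit square, which is our main device, is familiar from Quillen's superconnections [15].

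Section II states the low-energy theorem, and Section III introduces the amplitudes and their symmetry relations. Section IV defines the treatment of divergences. Section V evaluates the surface terms and examines the traditional approach. Section VI computes the anomalies, and Section VII returns to the pion decay.

## II. Generalities and the Sutherland–Veltman Theorem in $2n$ Dimensions

We work in Euclidean dimension $D=2n$, with $\hat v=\gamma_\mu v_\mu$ and $\gamma_*=(-i)^n\gamma_1\cdots\gamma_D$. Juxtaposed vectors without hats are multiplied with the exterior product. We define

$$
\langle v_1\cdots v_D\rangle=\mathrm{tr}(\gamma_*\hat v_1\cdots\hat v_D)=(2i)^n\,\varepsilon(v_1,\dots,v_D), \tag{1}
$$

and let $\langle\cdot\rangle$ vanish on products of any other degree. Throughout,

$$
c=\frac{1}{(4\pi)^n\,n!},\qquad s=D-N. \tag{2}
$$

An ordered amplitude $T_N$ is the coefficient of the flavor factor $\mathrm{tr}(\lambda_1\cdots\lambda_N)$. It is linear in the polarizations $e_1,\dots,e_N$ and depends on momenta $p_1,\dots,p_N$ whose sum is zero. With at least $N$ flavors, matrix units isolate one cyclic ordering, so the non-Abelian Ward identities apply to each ordering separately.

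Let vertex 1 be axial and the others vector, and let the masses be equal. The vector identities read

$$
T_N\big|_{e_j=p_j}=T'_{N-1}-T''_{N-1},\qquad j=2,\dots,N. \tag{3}
$$

Vertex $j$ is absent on the right. Its momentum is absorbed by vertex $j+1$ in $T'$ and by vertex $j-1$ in $T''$, with indices taken modulo $N$.

Let $\mathcal P_N$ be the space of local terms

$$
\langle e_1\cdots e_N\,P\rangle, \tag{4}
$$

where $P$ is a linear combination, with constant coefficients, of products of $s$ external momenta. For $n<N\le D$ its dimension is $\binom{N-1}{s}$. Otherwise it is zero.

Suppose that a family of terms of the form (4) satisfies (3), with each $P$ an $s$-vector in the span of the momenta. For $N\le n$ we have $P=0$, because only $N-1<s$ momenta are independent. Now let $n<N\le D$, and assume the $(N-1)$-point term vanishes. Then (3) gives $p_jP=0$ for $j=2,\dots,N$. When these momenta are independent, $P$ must be divisible by $p_2\cdots p_N$, whose degree $N-1$ exceeds $s$. Hence $P=0$. By induction, *the whole family vanishes at independent momenta*.

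Consider next rotation-covariant, parity-odd amplitudes that are smooth at zero momenta and satisfy (3). Every Taylor term contains an $\varepsilon$ with $D$ arguments, so it has degree at least $s$. The terms of degree $s$ lie in $\mathcal P_N$ and satisfy (3) among themselves. They therefore vanish:

$$
T_N=O(p^{s+1}),\qquad N\le D. \tag{5}
$$

This is the form of the Sutherland–Veltman theorem that we need.

## III. The Polygon Amplitudes and their Symmetry Relations

Line $j$ joins vertices $j$ and $j+1$. It has mass $m_j>0$ and momentum $K_j=k+k_j$, with $p_j=k_j-k_{j-1}$. A common shift of all the $k_j$ is a change of routing. The integrand is

$$
f=\mathrm{tr}\,[\Gamma_1S_1\cdots\Gamma_NS_N],\qquad S_j=\frac{1}{\hat K_j-im_j}=\frac{\hat K_j+im_j}{K_j^2+m_j^2}. \tag{6}
$$

Each $\Gamma_j$ is $\hat e_j$ or $\gamma_*\hat e_j$, and the number of axial vertices is odd. Since $\gamma_*$ commutes with each pair $\hat e_j\hat K_j$, the mass-independent part of the numerator is always

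$$
\mathrm{tr}(\gamma_*\hat e_1\hat K_1\cdots\hat e_N\hat K_N). \tag{7}
$$

The contractions follow from

$$
\begin{aligned}
&\bullet\quad \hat p_j=S_j^{-1}-S_{j-1}^{-1}+i(m_j-m_{j-1}),\\
&\bullet\quad \gamma_*\hat p_j=\gamma_*S_j^{-1}+S_{j-1}^{-1}\gamma_*+i(m_j+m_{j-1})\gamma_* .
\end{aligned}
$$

They give the identity between integrands

$$
f\big|_{e_j=p_j}=f'-f''+i(m_j\mp m_{j-1})f^{(j)}, \tag{8}
$$

with the upper sign for a vector vertex. In $f'$ vertex $j$ and line $j$ are deleted, and in $f''$ vertex $j$ and line $j-1$ are deleted. If vertex $j$ is axial, the neighbour that absorbs its momentum is also multiplied on the left by $\gamma_*$. In $f^{(j)}$ the vertex is replaced by $1$ or $\gamma_*$.

For any prescription of integration, we define the anomaly at vertex $j$ as

$$
\mathcal A_j=T\big|_{e_j=p_j}-T'+T''-i(m_j\mp m_{j-1})T^{(j)}. \tag{9}
$$

## IV. The Method for the Divergent Integrals

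A *version* of the trace (7) is any linear combination of monomials $\varepsilon\,\delta\cdots\delta$ in its $2N$ arguments that equals the trace for all vectors in $\mathbb R^D$.

The *version read at vertex $r$* is obtained by starting the string at $\hat e_r$ and applying Wick's theorem for the Clifford algebra. One sums over all ways of placing $D$ arguments in $\langle\cdot\rangle$ and pairing the rest in scalar products, with the sign of the permutation.

The strategy of [3] distinguishes $k^2$ from the components $k_\mu k_\nu$. To state it precisely, we write $\kappa$ for each $k\cdot k$ produced by a $\delta$, in the trace or in a denominator. A version then gives a rational function $f(k,\kappa)$. We assign weight 1 to $k$ and weight 2 to $\kappa$.

The tensor $\varepsilon$ can hold at most one $k$, so every nonzero term of the numerator contains at least $D-1$ external vectors. A term in which $h$ Dirac matrices have been replaced by masses or spin-zero vertices thus has weight at most $1-D-h$. It vanishes unless $h$ is even. All terms with $h>0$ are therefore absolutely integrable, and in particular $T^{(j)}$ is unambiguous.

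For (7), the terms with $D-1$ and $D$ external vectors, together with the first-order expansion of the denominators, give

$$
f(k,\kappa)=\frac{L\cdot k}{Q^n}+\frac{a}{Q^n}+\frac{b_{\mu\nu}k_\mu k_\nu}{Q^{n+1}}+f_{\rm fin},\qquad Q=\kappa+M^2. \tag{10}
$$

Here $M>0$ is arbitrary and $f_{\rm fin}$ has weight at most $-D-1$. The vector $L$ is the leading coefficient of the true integrand, so it depends on neither the version nor the routing.

We now set $\kappa=k^2$, drop the odd term, and integrate $f_{\rm fin}$ with the measure $\int_k=\int d^Dk/(2\pi)^D$. The rest is expressed through

$$
\bullet\quad I_{\log}=\int_k\frac1{Q^n},\qquad\qquad
\bullet\quad \Delta_{\mu\nu}=\int_k\Big(\frac{D\,k_\mu k_\nu}{Q^{n+1}}-\frac{\delta_{\mu\nu}}{Q^n}\Big).
$$

The amplitude is by definition

$$
T=\Big(a+\frac{b_{\mu\mu}}{D}\Big)I_{\log}+\frac{b_{\mu\nu}\Delta_{\mu\nu}}{D}+\int_kf_{\rm fin}. \tag{11}
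$$

Covariance leaves one free number, which we write as $\Delta_{\mu\nu}=-z\,c\,\delta_{\mu\nu}$. The proposal of [3] is $z=0$.

The traditional approach inserts a cutoff $G(k^2/\Lambda^2)$, where $G$ is bounded, has compact support, and tends to 1 at the origin. Then $\Delta_{\mu\nu}\to-\delta_{\mu\nu}\int_kM^2/Q^{n+1}=-c\,\delta_{\mu\nu}$, so $z=1$. We call this amplitude $T_{\rm cut}$. It does not depend on the version. It also obeys (8) exactly, provided the shorter polygons inherit the routing of the longer one.

Finally, we need the effect of a shift $k_j\to k_j+y$. In $f$ it amounts to $k\to k+y$ and $\kappa\to\kappa+2k\cdot y+y^2$. Since $a=\lim_{\kappa\to\infty}\kappa^nf(0,\kappa)$, equation (10) gives, in every version,

$$
a\to a+L\cdot y. \tag{12}
$$

## V. Evaluation of the Surface Terms and the Traditional Approach

We adjoin to the exterior algebra an element $\theta$ with $\theta^2=1$ that anticommutes with all vectors. Each element is uniquely $Y=Y_0+\theta Y_1$, with $Y_0$ and $Y_1$ free of $\theta$, and we put $\langle Y\rangle=\langle Y_0\rangle$. To line $j$ we attach

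$$
X_j=\theta+k_j,\qquad X_j^2=1,
$$

and we define

$$
\Omega_r=\langle e_rX_r\,e_{r+1}X_{r+1}\cdots e_{r-1}X_{r-1}\rangle. \tag{13}
$$

At $k=0$ we have $K_j\cdot K_l=\kappa+k_j\cdot k_l$, while scalar products involving a polarization contain no $\kappa$. Thus $a$ receives only those Wick terms in which every contraction joins two lines, each such contraction counting 1. These are exactly the terms of the Wick expansion of (13). Hence **$a=\Omega_r$ in the version read at vertex $r$**.

Moving the polarizations to the left gives the explicit form

$$
\Omega_1=(-1)^{N(N-1)/2}\sum_{j_1<\dots<j_s}(-1)^{(j_1-1)+\dots+(j_s-s)}\,\langle e_1\cdots e_N\,k_{j_1}\cdots k_{j_s}\rangle. \tag{14}
$$

It vanishes unless $n\le N\le D$.

For an even element $Y=Y_0+\theta Y_1$, the part $Y_1$ is odd, and

$$
\langle e\theta Y\rangle=\langle eY_1\rangle=-\langle Y_1e\rangle=-\langle Ye\theta\rangle. \tag{15}
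$$

So $\Omega_r+\Omega_{r+1}=0$ when $k_r=0$. Restoring a general routing with (12), we find

$$
\Omega_r+\Omega_{r+1}=2\,L\cdot k_r,\qquad\qquad \sum_r\Omega_r=L\cdot\sum_rk_r. \tag{16}
$$

**Cancellation of $I_{\log}$.** The coefficient of $I_{\log}$ in (11) is the average, over $u=k/|k|$, of the coefficient of $|k|^{-D}$ in the true integrand. The expansion of the denominators contributes $-\frac2D\,L\cdot\sum_rk_r$.

The other contributions come from (7), with $\hat k$ chosen on a set $I$ of $2(N-n)$ lines. Let $v_1,\dots,v_D$ be the remaining vectors, in order. Put $\eta(v)=+1$ or $-1$ according as an even or odd number of factors $\hat k$ precedes $v$. Then

$$
w_I=\Big(\prod_l\eta(v_l)\Big)\langle v_1\cdots v_D\rangle
$$

is the term of $\Omega_1$ in which $\theta$ is chosen on the lines of $I$.

The product $\hat u\hat v\hat u$ corresponds to the vector $-[v-2(u\cdot v)u]$. The trace is therefore $(k^2)^{N-n}w_I$, with each $v_l$ inside the bracket replaced by $v_l-(1-\eta(v_l))(u\cdot v_l)u$. The bracket holds at most one $u$, and $u(u\cdot v)$ averages to $v/D$. So the set $I$ contributes $\frac1D\,w_I\sum_l\eta(v_l)$.

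A line outside $I$ has the same $\eta$ as both of its end vertices, while a line in $I$ joins vertices of opposite $\eta$. Hence $\sum_l\eta(v_l)=2\sum_r\eta(e_r)$. Moreover $\Omega_r=\sum_I\eta(e_r)w_I$, by (15) and because each $e_jk_j$ is central. The total is $\frac2D\sum_r\Omega_r$, which cancels the contribution of the denominators by (16). Thus

$$
a+\frac{b_{\mu\mu}}D=0,\qquad\qquad T=T_{\rm cut}-(1-z)\,c\,a. \tag{17}
$$

In particular, $T_{\rm cut}$ is finite and independent of $G$.

**Dependence on the routing.** Take a sharp cutoff. A shift by $y$ displaces the ball of integration, and $T_{\rm cut}$ changes by the flux of the leading term of (10):

$$
\frac1{(2\pi)^D}\int_{S^{D-1}}(y\cdot u)(L\cdot u)\,du=c\,L\cdot y .
$$

Comparison with (12) shows that

$$
U_r=T_{\rm cut}-c\,\Omega_r \tag{18}
$$

is independent of the routing. By (17), it is the $z=0$ amplitude read at vertex $r$.

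**Dependence on the version.** In any version, $a$ is a constant linear combination of the brackets appearing in (14). By (12), the difference $\Pi=a-\Omega_1$ is shift invariant. Setting $k_N=0$ shows that $\Pi\in\mathcal P_N$.

Conversely, let $n<N\le D$. Form a set $J$ of $D+1$ arguments of the trace, consisting of the $N$ polarizations and $s+1$ lines $j_0,\dots,j_s$. An odd number of lines remains. Single out one of them, $\alpha$, and pair the others with $\delta$'s. The Schouten expression

$$
\sum_{\beta\in J}\pm\,\delta_{\alpha\beta}\,\varepsilon_{J\setminus\beta}\,\delta\cdots\delta,
$$

antisymmetric in $J$, vanishes in $D$ dimensions. Any multiple of it may be added to a version. Only the terms in which $\beta$ is a line contribute to $a$, and they add a nonzero multiple of

$$
\langle e_1\cdots e_N\,(k_{j_1}-k_{j_0})\cdots(k_{j_s}-k_{j_0})\rangle .
$$

Such terms span $\mathcal P_N$. We have proved the following.

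**Result 1.** *For every $n$, $N$, routing, version and $z$, the amplitude is finite and equals*

$$
T=U_1+c\,\big[\,z\,\Omega_1-(1-z)\,\Pi\,\big]. \tag{19}
$$

*The routing enters only through $\Omega_1$, given in (14). The version enters only through $\Pi\in\mathcal P_N$, and every element of $\mathcal P_N$ occurs.*

Averages of reading points have at most $N-1$ free parameters. They therefore miss some versions whenever $2\le s\le N-3$. This first happens for the hexagon in eight dimensions, where $\dim\mathcal P_6=10$.

**The traditional approach.** Fix the routing by a condition $\sum_j\omega_jk_j=0$, with $\sum_j\omega_j=1$. Equations (16) and (18) give the dictionary

$$
T_{\rm cut}=\sum_j\omega_j\,\frac{U_j+U_{j+1}}2=\sum_rx_rU_r,\qquad x_r=\frac{\omega_{r-1}+\omega_r}2. \tag{20}
$$

For odd $N$ the map $\omega\mapsto x$ is bijective, and $\omega_j=(-1)^{j-1}$ gives $U_1$. For even $N$ its image is restricted by $\sum_r(-1)^rx_r=0$.

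To see which amplitude is gauge invariant, note that

$$
X_{j-1}\,p_j\,X_j=X_{j-1}(X_j-X_{j-1})X_j=X_{j-1}-X_j .
$$

Therefore $\Omega_r|_{e_j=p_j}=\Omega'_r-\Omega''_r$ for $j\ne r$. Since $T_{\rm cut}$ obeys (8),

$$
\mathcal A_j[U_r]=0\qquad(j\neq r), \tag{21}
$$

where the shorter polygons are also read at vertex $r$. In particular, the $AV^{N-1}$ amplitudes $U_1$ satisfy all the vector identities.

Now let $N$ be even with $n<N\le D$, and let $p_2,\dots,p_N$ be independent. Write $s=2h$. Up to sign, the sum of products of the $k_j$ in (14) is

$$
\frac{E^h}{h!},\qquad E=\sum_{j<l}(-1)^{j+l}k_jk_l,
$$

because an antisymmetric matrix of even size with all upper entries 1 has Pfaffian 1. For the same reason, $E$ is the image of a nondegenerate bivector on $\mathbb R^N$ under the map that sends the $j$th basis vector to $(-1)^jk_j$.

The $k_j$ span at least $N-1$ dimensions, so this map has a kernel of dimension at most one. Hence $E$ has rank at least $N-2\ge s$, and $E^h\ne0$. No routing makes $\Omega_1$ vanish.

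Suppose, finally, that each $AV^{N-1}$ diagram is given a routing in the span of its external momenta, and that the cutoff amplitudes satisfy (3). The differences $T_{\rm cut}-U_1=c\,\Omega_1$ then satisfy (3) too. By Section II they vanish at independent momenta, which is impossible at the first even $N>n$.

**Result 2.** *A cutoff centred on a line equals the average of the $z=0$ amplitudes read at the two ends of that line. For odd $N$, the routing*

$$
k_1-k_2+k_3-\dots+k_N=0
$$

*gives the gauge-invariant amplitude $U_1$ in every even dimension. For even $N$ with $n<N\le2n$, no routing gives it. Consequently, in no even dimension can a covariant assignment of routings satisfy all the non-Abelian vector identities.*

This delimits the equivalence discussed in [9]. When each diagram is assigned one routing, routings and reading points are equivalent for odd polygons only.

The obstruction is not peculiar to cutoffs. Take $N=D$, equal masses and all $k_j=0$, and antisymmetrize the $AV^{D-1}$ integrand in the polarizations. The result has the form $\langle e_1\cdots e_D\rangle\,\varphi(k^2)$. Being radial, it equals its angular average, so it is absolutely integrable by (17). Since $U_1$ obeys (5), equations (14) and (18) give

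$$
\int_k\varphi=(-1)^nc\neq0. \tag{22}
$$

For $D=4$, direct evaluation gives $\varphi=m^2/(k^2+m^2)^3$, whose integral is $1/32\pi^2$. This is the known low-energy limit of the box [9].

Equation (5) requires zero instead. Thus the vector identities fail under every smooth covariant prescription that is linear on the $D$-dimensional integrands and leaves absolutely convergent integrals unchanged. No shift invariance has been assumed.

## VI. Explicit Calculation of the Anomalies

The remaining symmetry relations follow from the open chain

$$
X_j\,e_{j+1}X_{j+1}\cdots e_lX_l=Z_{jl}+\theta R_{jl},
$$

where $Z_{jl}$ is odd, $R_{jl}$ is even, and both are free of $\theta$. From $X_je_{j+1}X_{j+1}=e_{j+1}p_{j+1}X_{j+1}-e_{j+1}$ we obtain

$$
R_{jl}=e_{j+1}p_{j+1}\,R_{j+1,l}-e_{j+1}e_{j+2}\,R_{j+2,l}, \tag{23}
$$

with $R_{jj}=1$ and $R_{j,j+1}=e_{j+1}p_{j+1}$.

Introduce the one-form $B=-i\sum_j\lambda_je_j\exp(-ip_j\cdot x)$ and its curvature $F=dB+B^2$. Let $[\,\cdot\,]_{j\dots l}$ denote the coefficient of the word $\lambda_j\cdots\lambda_l$, with the plane wave removed. Then $[dB]_j=e_jp_j$ and $[B^2]_{j,j+1}=-e_je_{j+1}$. The solution of (23) is therefore

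$$
R_{jl}=\big[\,1+F+F^2+\cdots\big]_{j+1\dots l}. \tag{24}
$$

**The anomaly at the reading point.** Contract $U_1$ at vertex 1. Read $T'$ at vertex 2 and $T''$ at vertex $N$, the vertices that absorb $p_1$. All these amplitudes are routing independent, so we may set $k_N=0$. Then $p_1=X_1-\theta$.

Put $Y=X_1e_2X_2\cdots X_{N-1}e_N=(Z_{1N}+\theta R_{1N})\theta$. This element is even, and $\langle\theta Y\theta\rangle=\langle Y\rangle=\langle R_{1N}\rangle$. We find

$$
\bullet\quad\Omega_1\big|_{e_1=p_1}=\Omega'_2-\langle Y\rangle,\qquad\qquad\bullet\quad\Omega''_N=-\langle Y\rangle .
$$

Substitution in (9) and (18) gives

$$
\mathcal A_1[U_1]=2c\,\langle R_{1N}\rangle=2c\,\big\langle[F^n]_{2\dots N}\big\rangle. \tag{25}
$$

By (1) and (2), this is the covariant anomaly $\frac2{n!}(iF/2\pi)^n$, including all its non-Abelian terms. It is independent of the masses.

**The lowest anomalous polygon.** Let $N=n+1$. The $n$-point amplitudes $U_r$ vanish, since their $2n-1$ vectors cannot fill an $\varepsilon$. Equations (21) and (25) give

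$$
\mathcal A_j\Big[\sum_rx_rU_r\Big]=2c\,x_j\,\Big\langle\prod_{l\ne j}e_lp_l\Big\rangle,\qquad\sum_jx_j=1. \tag{26}
$$

The $n$ differences $U_r-U_1$ are thus independent, and they span $\mathcal P_{n+1}$. So (26) covers every $z$, every version, and every routing that is linear in the external momenta. This extends the sum rule of [6,7] to all even dimensions.

Two checks are available in four dimensions. For the routing with parameters $a,b$ in Eq. (50) of [3], the dictionary (20) gives

$$
x=\Big(\tfrac{a-b}2,\ \tfrac{1-a}2,\ \tfrac{1+b}2\Big),
$$

which are the coefficients in Eqs. (51)–(53) there. The result obtained in [3] with a vanishing surface term is $x=(0,\frac12,\frac12)$.

Equation (26) also explains why the Abelian problem hides the obstruction of Result 2. For $n\ge2$, the routing $k_N+k_1-k_2=0$ gives $x_1=1$. The other weights sum to zero, so the vector anomalies cancel in the sum over permutations of the photons.

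**The symmetric amplitude.** Define $\bar T=\frac1N\sum_rU_r$. It can be obtained in four ways.

- With $z=0$ and the cyclic average of the readings, it results for every routing.
- With $z=1$ and $\sum_jk_j=0$, it results for every version, by (20). If the cyclic average is also used, then $a=0$ by (16), and the value of $z$ is irrelevant.
- It is the limit obtained when each propagator is multiplied by $\chi(K_j^2/\Lambda^2)$, where $\chi$ is smooth, has compact support, and $\chi(0)=1$. Indeed, shift the regulated integral so that $\sum_jk_j=0$. The product of the cutoffs is then $\chi(k^2/\Lambda^2)^N+O(\Lambda^{-2})$, uniformly in $k$. The integral of $|f|$ over the support is $O(\Lambda)$, so the correction tends to zero.
- It is an ordinary integral. Take $\sum_jk_j=0$ and average $f$ over the finite group of signed permutations of the components of $k$. By (10) and (17), the average is $O(|k|^{-D-1})$. Its absolutely convergent integral is $T_{\rm cut}=\bar T$.

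To find its anomaly, we compare two readings. Write $R=R_{1,r-1}$ and $\tilde R=R_{rN}$, and similarly for $Z$. Then

$$
\begin{aligned}
&\bullet\quad\Omega_1=\langle e_1Ze_r\tilde Z\rangle-\langle e_1Re_r\tilde R\rangle,\\
&\bullet\quad\Omega_r=\langle e_r\tilde Ze_1Z\rangle-\langle e_r\tilde Re_1R\rangle .
\end{aligned}
$$

The factors $eZ$ commute with each other, whereas the factors $eR$ anticommute. Hence

$$
U_1-U_r=2c\,\langle e_1R_{1,r-1}\,e_rR_{rN}\rangle. \tag{27}
$$

By (21), the average of $U_2,\dots,U_N$ at $e_1=p_1$ equals $\bar T'-\bar T''$ plus the mass term. Subtracting this average from $\bar T$ leaves

$$
\mathcal A_1[\bar T]=\frac1{N(N-1)}\sum_{r=2}^N(U_1-U_r)\Big|_{e_1=p_1}=\frac{2c}{N(N-1)}\sum_{r=2}^N\langle p_1R_{1,r-1}\,e_rR_{rN}\rangle. \tag{28}
$$

Now $1/N(N-1)=\int_0^1(1-\tau)\tau^{N-2}d\tau$. The two factors $R$ contain $N-2$ fields in all, so the power of $\tau$ replaces $F$ by $F_\tau=\tau\,dB+\tau^2B^2$. On the word $\lambda_2\cdots\lambda_N$, the exterior derivative acts as $ip_1$, and $B$ supplies $-ie_r$. Using (24), we reach the last result.

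**Result 3.** *For every $n$ and $N$, and for arbitrary positive masses,*

$$
\mathcal A_1[\bar T]=2c\int_0^1d\tau\,(1-\tau)\sum_{h=0}^{n-1}\Big\langle\big[\,d\big(F_\tau^{\,h}\,B\,F_\tau^{\,n-1-h}\big)\big]_{2\dots N}\Big\rangle. \tag{29}
$$

*This is the minimal consistent anomaly [11]. It arises from the four constructions above without any counterterm.*

For $n=2$, the form in (29) reduces to $\frac13\,d(B\,dB+\frac12B^3)$, as it should. The four-dimensional case with a propagator cutoff is known [16]. In higher dimensions the result does not follow from cyclic symmetry alone. For example, $\int\mathrm{tr}(B^3\,dB\,B\,dB)$ is a nonzero, cyclically symmetric local term for $D=8$, and (29) shows that the cutoff does not generate it.

For a Weyl fermion, the projectors $(1\pm\gamma_*)/2$ multiply (29) by $\pm\frac12$. After the sum over orderings, only the symmetrized trace of $n+1$ generators appears. For an anomaly-free multiplet, a plain propagator cutoff therefore satisfies all the parity-odd one-loop identities, with their explicit mass terms, in every even dimension.

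## VII. The Pion Decay; Final Remarks and Conclusions

Take equal masses, and read each $AV^{N-1}$ polygon at its axial vertex. These amplitudes are covariant and obey the vector identities. They are smooth at zero momenta, because $f_{\rm fin}$ can be differentiated under the integral. So they satisfy (5).

In the axial identity, the three terms $U_1|_{e_1=p_1}$, $T'$ and $T''$ are then $O(p^{s+2})$. Equations (9) and (25) give

$$
T^{PV\cdots V}=\frac{ic}{m}\,\big\langle[F^n]_{2\dots N}\big\rangle+O(p^{s+2}),\qquad n<N\le2n+1. \tag{30}
$$

For $n=2$ and $N=3$, the coefficient of $\varepsilon(e_2,p_2,e_3,p_3)$ has modulus $1/(8\pi^2m)$. We include the two orderings, the pion–quark coupling $m/f_\pi$, and the charge factor $4\pi\alpha N_c(Q_u^2-Q_d^2)=4\pi\alpha$. This gives the standard amplitude $\alpha/(\pi f_\pi)$ and the rate $\alpha^2m_\pi^3/(64\pi^3f_\pi^2)$.

The two approaches to this result can now be compared exactly.

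**i) Choosing the routing.** This succeeds for the pion decay because the triangle has an odd number of vertices. It succeeds for every odd polygon, through the alternating rule of Result 2. It cannot be extended to the full non-Abelian theory in any even dimension. In four dimensions it already fails for the box.

**ii) Setting the surface term to zero.** This removes the routing dependence for all $n$ and $N$, and leaves exactly the freedom $\mathcal P_N$. Reading the trace at the axial vertex conserves the vector currents with no subtraction. With several axial vertices, the average of the readings at those vertices does the same, by (21).

The subtraction used in [3] also generalizes. For equal masses and a linear routing, any $AV^{N-1}$ amplitude (19) differs from $U_1$ by an element of $\mathcal P_N$. By (5), removing its Taylor polynomial of degree $s$ returns $U_1$.

The two approaches share the amplitude $\bar T$, which needs no regulator and has the minimal consistent anomaly. In this sense, the thesis of [3] that the anomaly does not depend on a routing ambiguity holds for the whole family of polygons. Our proofs concern parity-odd one-loop amplitudes with spin-zero and spin-one vertices in flat space. They make no statement about parity-even counterterms or higher loops.

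## References

[1] D. G. Sutherland, Nucl. Phys. B 2, 433 (1967); M. Veltman, Proc. R. Soc. A 301, 107 (1967).

[2] S. L. Adler, Phys. Rev. 177, 2426 (1969); J. S. Bell and R. Jackiw, Nuovo Cim. A 60, 47 (1969).

[3] O. A. Battistel and G. Dallabona, *Anomalies Dismissed of Ambiguities and the Neutral Pion Decay*, arXiv:hep-th/0208160.

[4] A. C. D. Viglioni, A. L. Cherchiglia, A. R. Vieira, B. Hiller and M. Sampaio, Phys. Rev. D 94, 065023 (2016).

[5] A. M. Bruque, A. L. Cherchiglia and M. Pérez-Victoria, arXiv:1803.09764.

[6] L. Ebani, T. J. Girardi and J. F. Thuorst, arXiv:2212.03309.

[7] J. F. Thuorst, L. Ebani and T. J. Girardi, *Low-Energy Theorems and Linearity Breaking in Anomalous Amplitudes*, arXiv:2402.05362.

[8] V. Elias, G. McKeon and R. B. Mann, Phys. Rev. D 28, 1978 (1983); A. M. Chowdhury, G. McKeon and R. B. Mann, Phys. Rev. D 33, 3090 (1986).

[9] C. Smith, *The Polymorphic Chiral Anomaly*, arXiv:2606.03619.

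[10] W. A. Bardeen, Phys. Rev. 184, 1848 (1969); P. H. Frampton and T. W. Kephart, Phys. Rev. Lett. 50, 1343 (1983).

[11] B. Zumino, Y.-S. Wu and A. Zee, Nucl. Phys. B 239, 477 (1984); W. A. Bardeen and B. Zumino, Nucl. Phys. B 244, 421 (1984).

[12] D. Kreimer, Phys. Lett. B 237, 59 (1990); arXiv:hep-ph/9401354.

[13] H. Banerjee, R. Banerjee and P. Mitra, Z. Phys. C 32, 445 (1986).

[14] E. Langmann and J. Mickelsson, Lett. Math. Phys. 36, 45 (1996); A. Cardona, C. Ducourtioux and S. Paycha, Commun. Math. Phys. 242, 31 (2003); D. Perrot, arXiv:0804.1048.

[15] D. Quillen, Topology 24, 89 (1985).

[16] M. Bonini and F. Vian, arXiv:hep-th/9707094; J. Zinn-Justin, arXiv:hep-th/0201220.
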